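\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Chords of Level Sets and the Non-blowup of the
2D Quasi-geostrophic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the non-blowup theorem of Deng, Hou, Li and Yu
for the 2D quasi-geostrophic equation, including their triple and double
exponential bounds on $|\nabla^\perp\theta|$. The proof estimates the
distance between two particles by Taylor's formula and the triangle
inequality, and needs no evolution equation for any geometric quantity.
Two of the original hypotheses turn out to be unnecessary: the level set
segments chosen at different times may be unrelated, and the maximum of
$|\nabla^\perp\theta|$ need not be monotone.
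\end{abstract}

\section{Introduction}

The two-dimensional quasi-geostrophic (2D QG) equation is the active
scalar equation
\begin{equation}\label{eq:qg}
  \theta_t+u\cdot\nabla\theta=0,\qquad
  u=-\nabla^\perp(-\Delta)^{-1/2}\theta,\qquad
  \theta|_{t=0}=\theta_0,
\end{equation}
on $\mathbb{R}^2$, with $\nabla^\perp=(-\partial_2,\partial_1)$.
Constantin-Majda-Tabak \cite{CMT} proposed it as a model for the 3D Euler
equations, in which $\nabla^\perp\theta$ stands for the vorticity and the
level sets of $\theta$ for the vortex lines. They proved the following
analogue of the Beale-Kato-Majda criterion \cite{BKM}: if
$\theta_0\in H^m(\mathbb{R}^2)$, $m\ge3$, and the maximal existence time
$T$ of the $H^m$ solution is finite, then
\begin{equation}\label{eq:bkm}
  \int_0^T\|\nabla^\perp\theta(\cdot,t)\|_{L^\infty}\dd t=\infty .
\end{equation}

Several geometric conditions are known to prevent or slow the growth of
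$\nabla^\perp\theta$. C\'ordoba \cite{Cor} excluded blow-up at a simple
hyperbolic saddle, and C\'ordoba-Fefferman \cite{CF} bounded the rate at
which semi-uniform fronts can collapse. Deng-Hou-Li-Yu \cite{DHLY},
adapting the work of Deng-Hou-Yu \cite{DHY} on the Euler equations, showed
that one level set segment at each time suffices, provided that it carries
a large gradient and is neither too short nor too irregular. Their proof
follows the arc length of a moving segment. It therefore needs geometric
control at all intermediate times, which is supplied by assuming that each
segment lies in the flow image of the earlier ones. Hou-Shi \cite{HS}
later gave another argument, based on a differential inequality for the
mean of $|\nabla^\perp\theta|$ over the segment. They relax the nesting
assumption, but keep the segments on one level set and restrict the speed
at which an endpoint slides along it.

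In this paper we estimate a chord instead of an arc length. Take a nearly
straight piece of a level set on which the gradient is large, and pull it
back to a time when the gradient was much smaller everywhere. By
incompressibility the pulled-back curve is much shorter, so its endpoints
are close together, \emph{whatever its shape}. The two particles have
since moved apart, and this takes time because the velocity is only
logarithmically large. Geometry enters at the final time alone. This
removes the arc length equation, the two-sided stretching estimate, the
comparison function and the absorption of accumulated errors in
\cite{DHLY}, as well as the evolution identity in \cite{HS}.

The other ingredients are known. Cauchy's formula is classical. The use
of $\nabla\cdot\xi$ to control the gradient along a segment, and the
division of time into intervals on which the gradient grows by a fixed
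factor, come from \cite{DHY,DHLY}. The logarithmic velocity bound is due
to C\'ordoba \cite{Cor}. We prove each of these in the form needed. Beyond
textbook facts we quote only \eqref{eq:bkm}, which is used, as in
\cite{DHLY}, to pass from the gradient bound to continuation.

Section \ref{sec:main} states the theorems. Section \ref{sec:proofs}
contains the chord estimate and the proofs.

\section{Main Results}\label{sec:main}

Let $\theta\in C([0,T_*);H^m(\mathbb{R}^2))$, with $m\ge3$ and
$0<T_*\le\infty$, solve \eqref{eq:qg}. We write
\[
  \omega=\nabla^\perp\theta,\qquad \xi=\frac{\omega}{|\omega|},\qquad
  \Omega(t)=\|\omega(\cdot,t)\|_{L^\infty},\qquad
  U(t)=\|u(\cdot,t)\|_{L^\infty}.
\]
A \emph{level set segment} $L_t$ is a compact arc of a level curve of
$\theta(\cdot,t)$ on which $\omega\neq0$. Its length is $L(t)$, and
\[
  \Omega_L(t)=\max_{L_t}|\omega|,\qquad
  M(t)=\max_{L_t}|\nabla\cdot\xi|,\qquad
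  K(t)=\max_{L_t}|\xi\cdot\nabla\xi| .
\]
Thus $K$ is the maximal curvature. For $M$ and $K$ to be defined,
$\theta(\cdot,t)$ is understood to be $C^2$ near $L_t$; this is automatic
when $m\ge4$.

\begin{theorem}\label{thm:triple}
Let $T_0\in[0,T_*)$, $0<c_0\le1$ and $c_L,C_0>0$. Suppose that at every
time $t\in[T_0,T_*)$ with $\Omega(t)>e$ there is a level set segment $L_t$
such that $\Omega_L(t)\ge c_0\Omega(t)$ and
\begin{itemize}
  \item[\textup{(H1)}] $L(t)\ge c_L/\log\log\Omega(t)$,
  \item[\textup{(H2)}] $M(t)L(t)\le C_0$ and $K(t)L(t)\le C_0$.
\end{itemize}
Then there are constants $C_1,C_2>0$ such that
\begin{equation}\label{eq:triple}
  \Omega(t)\le\exp\exp\exp(C_1t+C_2),\qquad 0\le t<T_* .
\end{equation}
If $T_*<\infty$, the solution extends beyond $T_*$.
\end{theorem}

Segments whose length stays bounded below save one exponential.

\begin{theorem}\label{thm:double}
If \textup{(H1)} in Theorem \ref{thm:triple} is replaced by
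\begin{itemize}
  \item[\textup{(H1$'$)}] $L(t)\ge c_L$,
\end{itemize}
then there is a constant $C_2'>0$ such that, with the same $C_1$,
\begin{equation}\label{eq:double}
  \Omega(t)\le\exp\exp(C_1t+C_2'),\qquad 0\le t<T_* .
\end{equation}
Again the solution extends beyond $T_*$ if $T_*<\infty$.
\end{theorem}

\begin{remark}
Theorems 1 and 2 of \cite{DHLY} have these conclusions under two further
assumptions: that $\Omega$ is increasing, and that $L_t$ lies in the flow
image of $L_{t'}$ whenever $T_0\le t'<t$. Here the segments may jump from
one level set to another in any way. One can take
\[
  C_1=\frac{16(1+C_0)}{c_L}
      \bigl(1+\|\theta_0\|_{L^\infty}+\|\theta_0\|_{L^2}\bigr)
      \log\frac{4}{c_0},
\]
while $C_2$ and $C_2'$ depend only on $c_0$ and $\max_{[0,T_0]}\Omega$.
None of them depends on $T_*$.
\end{remark}

\section{Level Set Chords and Proofs of the Theorems}\label{sec:proofs}

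\subsection{The chord estimate}

Since $u$ is divergence free and $C^1$ in space with bounded gradient, its
flow consists of area-preserving $C^1$ diffeomorphisms that transport
$\theta$. In particular, the $L^2$ and $L^\infty$ norms of $\theta$ are
conserved. The first lemma says that a fixed amplification of the gradient
requires particles to travel a distance comparable to $L(t)$.

\begin{lemma}\label{lem:chord}
Let $0\le t'<t<T_*$, and let $L_t$ be a level set segment at time $t$
satisfying \textup{(H2)}. If $\Omega(t')\le\Omega_L(t)/4$, then
\[
  \int_{t'}^tU(\tau)\dd\tau\ge\frac{L(t)}{16(1+C_0)} .
\]
\end{lemma}

\begin{proof}
Put $L=L(t)$, $W=\Omega_L(t)$ and $h=L/(2+2C_0)\le L/2$. Choose $a\in L_t$
with $|\omega(a,t)|=W$. On one side of $a$, the segment continues for a
length at least $L/2$. Parametrize that side by
\[
  \gamma'(\sigma)=\pm\omega(\gamma(\sigma),t),\qquad\gamma(0)=a,
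\]
with the appropriate fixed sign. The speed is at most $W$ on $L_t$, so
$\gamma(\sigma)\in L_t$ for $0\le\sigma\le h/W$. Let $b=\gamma(h/W)$. We
bound $|b-a|$ from both sides.

\emph{Lower bound.} The identity $\nabla\cdot(|\omega|\xi)=0$ reads
$\xi\cdot\nabla|\omega|=-|\omega|\,\nabla\cdot\xi$. Hence
\[
  \gamma''=\omega\cdot\nabla\omega
  =|\omega|^2\bigl(\xi\cdot\nabla\xi-(\nabla\cdot\xi)\,\xi\bigr),
\]
and (H2) gives $|\gamma''|\le2C_0W^2/L$. As $|\gamma'(0)|=W$, Taylor's
formula yields
\begin{equation}\label{eq:lower}
  |b-a|\ge h-\frac{C_0h^2}{L}\ge\frac h2 .
\end{equation}

\emph{Upper bound.} Let $Y(x)$ be the position at time $t'$ of the
particle that is at $x$ at time $t$. Then $|Y(x)-x|\le\int_{t'}^tU\dd\tau$,
$\det DY=1$ and $\theta(x,t)=\theta(Y(x),t')$. If $J$ is the rotation by
$\pi/2$, every $2\times2$ matrix $P$ satisfies $PJP^T=(\det P)J$. The
chain rule therefore gives Cauchy's formula
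\[
  DY(x)\,\omega(x,t)=DY\,J\,(DY)^T\,(\nabla\theta)(Y(x),t')
  =\omega(Y(x),t').
\]
Thus the curve $Y\circ\gamma$ has speed at most $\Omega(t')\le W/4$, and
$|Y(b)-Y(a)|\le h/4$. By the triangle inequality,
\begin{equation}\label{eq:upper}
  |b-a|\le\frac h4+2\int_{t'}^tU\dd\tau .
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} gives
$\int_{t'}^tU\dd\tau\ge h/8$, as claimed.
\end{proof}

\subsection{Proofs of the theorems}

We also need C\'ordoba's bound on the velocity. Set
$A=1+\|\theta_0\|_{L^\infty}+\|\theta_0\|_{L^2}$.

\begin{lemma}\label{lem:velocity}
If $N\ge e$ and $\Omega(t)\le N$, then $U(t)\le A\log N$.
\end{lemma}

\begin{proof}
Split the Riesz transform
\[
  u(x,t)=\frac1{2\pi}\,\mathrm{p.v.}\!\int
  \frac{y^\perp}{|y|^3}\,\theta(x-y,t)\dd y
\]
at $|y|=1/N$ and $|y|=1$. The kernel is odd, so in the inner part we may
subtract $\theta(x,t)$; this part is then at most $\Omega(t)/N\le1$. The
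middle part is at most $\|\theta_0\|_{L^\infty}\log N$. The outer part is
at most $\|\theta_0\|_{L^2}$ by the Cauchy-Schwarz inequality.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:triple}}

Let $r=4/c_0$ and $B=16(1+C_0)A\log r$. Let $k_0\ge2$ be the least integer
with $r^{k_0-1}>\max_{[0,T_0]}\Omega$. Note that $r^{k_0}\ge16>e^e$. We
will prove \eqref{eq:triple} with
\[
  C_1=B/c_L,\qquad C_2=\log\log\log r^{k_0}>0 .
\]
It holds trivially when $\Omega(t)<r^{k_0}$. So fix $t$ with
$r^n\le\Omega(t)<r^{n+1}$ for some integer $n\ge k_0$.

\medskip\noindent\textbf{1. The time needed for one step.}
The function $\Omega$ is continuous. For $k_0-1\le k\le n$, let $t_k$ be
the first time at which $\Omega=r^k$. These times increase with $k$ and
lie in $(T_0,t]$, and $\Omega\le r^k$ on $[0,t_k]$. For $k_0\le k\le n$ we
have $\Omega(t_{k-1})=c_0\Omega(t_k)/4\le\Omega_L(t_k)/4$. Lemmas
\ref{lem:chord} and \ref{lem:velocity} then give
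\[
  \frac{L(t_k)}{16(1+C_0)}\le\int_{t_{k-1}}^{t_k}U\dd\tau
  \le(t_k-t_{k-1})\,A\,k\log r,
\]
that is,
\begin{equation}\label{eq:step}
  \frac{L(t_k)}{k}\le B\,(t_k-t_{k-1}).
\end{equation}

\noindent\textbf{2. Summation.}
Hypothesis (H1) has the form $L\ge\ell(\Omega)$, where $\ell$ is positive
and nonincreasing on $(e,\infty)$. For any such $\ell$,
\[
  \int_{r^k}^{r^{k+1}}\frac{\ell(z)}{z\log z}\dd z
  \le\ell(r^k)\log\frac{k+1}{k}\le\frac{L(t_k)}{k}.
\]
Adding these inequalities for $k_0\le k\le n$ and using \eqref{eq:step},
we obtain
\begin{equation}\label{eq:sum}
  \int_{r^{k_0}}^{\Omega(t)}\frac{\ell(z)}{z\log z}\dd z\le Bt .
\end{equation}
For $\ell(z)=c_L/\log\log z$, the left side equals
$c_L(\log\log\log\Omega(t)-C_2)$. This proves \eqref{eq:triple}. If
$T_*<\infty$, then $\Omega$ is bounded on $[0,T_*)$, so by \eqref{eq:bkm}
$T_*$ is not the maximal existence time. \qed

\subsubsection{Proof of Theorem \ref{thm:double}}

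Take $\ell(z)=c_L$ in \eqref{eq:sum}. This gives \eqref{eq:double} with
$C_2'=\log\log r^{k_0}$, and continuation follows as before. \qed

\medskip
We close with two variants, which are not needed for the proofs above.

\begin{remark}
Hypothesis (H2) can be weakened to the integral conditions used in
\cite{HS},
\[
  \int_{L_t}|\nabla\cdot\xi|\dd s\le C_0,\qquad
  \int_{L_t}|\xi\cdot\nabla\xi|\dd s\le C_0 .
\]
Since $\xi\cdot\nabla\log|\omega|=-\nabla\cdot\xi$, the first gives
$|\omega|\ge e^{-C_0}W$ on $L_t$. Cut $L_t$ into $\lceil C_0\rceil$ arcs
of equal length $h$. One of them has total curvature at most $1$, so its
endpoints satisfy $|b-a|\ge h\cos1\ge h/2$. The curve $\gamma$ traverses
this arc in a parameter interval of length at most $e^{C_0}h/W$. Hence
\eqref{eq:upper} and the conclusion of Lemma \ref{lem:chord} hold whenever
$\Omega(t')\le e^{-C_0}W/4$. Both theorems follow with $r=4e^{C_0}/c_0$.
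\end{remark}

\begin{remark}
The bounds \eqref{eq:triple} and \eqref{eq:double} also hold for
$2\pi$-periodic solutions, which is the setting of the computations in
\cite{DHLY}. Lemma \ref{lem:chord} applies unchanged to the periodic
extension. For Lemma \ref{lem:velocity}, write
$u=-\pi^{-1/2}\int_0^\infty\lambda^{-1/2}e^{\lambda\Delta}\omega\dd\lambda$.
Bound $\|e^{\lambda\Delta}\omega\|_{L^\infty}$ by $N$ for
$\lambda\le N^{-2}$, by $C\lambda^{-1/2}\|\theta_0\|_{L^\infty}$ for
$N^{-2}\le\lambda\le1$, and by $Ce^{-\lambda}\|\theta_0\|_{L^\infty}$ for
$\lambda\ge1$. This gives the lemma with $A=C(1+\|\theta_0\|_{L^\infty})$
for an absolute constant $C$.
\end{remark}

\end{document}
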